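\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,cite}
\usepackage{tikz}

\newcommand{\pch}{\chi_{\rho}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{\bf Bipartite cubic graphs with unbounded packing chromatic number, and a sharp bound for subcubic planar graphs of large girth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The packing chromatic number is unbounded on cubic graphs, but the known proofs do not apply to bipartite graphs, and it is open whether it is bounded on subcubic planar graphs. We show that it is unbounded on bipartite cubic graphs, by means of an explicit family of girth $6$ built from the Heawood graph. In the opposite direction, we prove that every subcubic planar graph of girth at least $81$ has packing chromatic number at most $7$. The bound $7$ is best possible, and it holds for the subcubic graphs of large girth in every proper minor-closed class.
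\end{abstract}

\noindent {\bf Key words:} packing coloring, cubic graph, bipartite graph, planar graph, girth.

\medskip\noindent
{\bf AMS Subj.\ Class:} 05C15, 05C12, 05C10, 05C83

\bigskip

We write $d_G(u,v)$, or just $d(u,v)$, for the distance between vertices $u$ and $v$ of a graph $G$. The distance between two edges is the least distance between an end of one and an end of the other. A {\em packing coloring} of $G$ assigns positive integers to the vertices so that distinct vertices of the same color $i$ are at distance more than $i$. The least $k$ for which the colors $1,\ldots,k$ suffice is the {\em packing chromatic number} $\pch(G)$. A graph is {\em subcubic} if all its degrees are at most $3$, and {\em cubic} if they all equal $3$. Its {\em girth} is the length of a shortest cycle, and is infinite for a forest. As in~\cite{bgt}, a vertex whose color is at least $4$ will be called {\em big}.

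Packing colorings go back to Goddard et al.~\cite{goddard}; see~\cite{survey} for a survey. Sloper~\cite{sloper} showed that seven colors suffice for subcubic trees, whereas no finite number suffices for all trees of maximum degree $4$. Whether $\pch$ is bounded on subcubic graphs stayed open until Balogh, Kostochka and Liu~\cite{bkl} proved that, for fixed $k$ and $g\ge 2k+2$, almost every cubic graph of girth at least $g$ needs more than $k$ colors. Bre\v{s}ar and Ferme~\cite{bf} then gave an explicit family of subcubic graphs on which $\pch$ is unbounded.

Attention has since turned to finding the restrictions that restore a bound. One candidate is bipartiteness. In a bipartite graph color $1$ alone can cover half of the vertices, and neither of the above results applies: almost all the graphs considered in~\cite{bkl} are non-bipartite, and those of~\cite{bf} contain $5$-cycles. Moreover, several bipartite classes are known to need few colors. The hexagonal lattice~\cite{fkl} and the $2$-connected bipartite subcubic outerplanar graphs~\cite{bgt} need at most seven, and Hou, Liu and Wang~\cite{hlw} recently proved that the $1$-subdivision of a subcubic graph needs at most five. The other candidate is planarity. Fiala, Klav\v{z}ar and Lidick\'y~\cite{fkl} asked for a bound on planar cubic graphs, and the same question for subcubic planar graphs closes~\cite{bf}. It has been answered for special families, notably for some classes of outerplanar graphs~\cite{ght,bgt}.

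This note settles the bipartite case, and the planar case for large girth. We construct bipartite cubic graphs $H_k$ of order $2^{k+4}-2$ with $\pch(H_k)\ge 2k+2$ (Theorem~\ref{th:bip}). We then prove that $\pch(G)\le 7$ for every subcubic planar graph $G$ of girth at least $81$, and for every subcubic graph of sufficiently large girth that excludes a fixed minor (Theorem~\ref{th:girth}). We do not resolve the planar question for graphs with short cycles.

The idea of joining copies of a small graph by parallel binary trees is taken from~\cite{bf}. There the lower bound comes from comparing the number of colors with the diameter. Our building block can be colored too economically for that comparison, so we use a weighted count, which shows that each saving inside a block is paid for in a neighboring block or in the trees. For the upper bound we show that Sloper's coloring of the cubic tree can be steered along a long path, and then closed up around a cycle of either parity.

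We begin with the building block, the graph $F$ of Fig.~\ref{fig:F}. It has four {\em inner points} $q_1,\ldots,q_4$, three {\em terminals} $t_1,t_2,t_3$, and six {\em lines}, which are the pairs $ab\subseteq\{1,2,3,4\}$. The line $ab$ is adjacent to $q_a$ and $q_b$, and each terminal is adjacent to one of the three pairs of complementary lines. Inner points and terminals are together called {\em points}. Thus $F$ is the Heawood graph with one vertex deleted.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[v/.style={circle,draw,fill=white,inner sep=1pt,minimum size=18pt}]
\node[v] (l12) at (0,0) {\small $12$};
\node[v] (l34) at (1.6,0) {\small $34$};
\node[v] (l13) at (3.2,0) {\small $13$};
\node[v] (l24) at (4.8,0) {\small $24$};
\node[v] (l14) at (6.4,0) {\small $14$};
\node[v] (l23) at (8,0) {\small $23$};
\node[v] (t1) at (0.8,1.3) {\small $t_1$};
\node[v] (t2) at (4,1.3) {\small $t_2$};
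\node[v] (t3) at (7.2,1.3) {\small $t_3$};
\node[v] (q1) at (1,-2.2) {\small $q_1$};
\node[v] (q2) at (3,-2.2) {\small $q_2$};
\node[v] (q3) at (5,-2.2) {\small $q_3$};
\node[v] (q4) at (7,-2.2) {\small $q_4$};
\draw (l12)--(t1)--(l34) (l13)--(t2)--(l24) (l14)--(t3)--(l23);
\draw (q1)--(l12)--(q2) (q3)--(l34)--(q4) (q1)--(l13)--(q3);
\draw (q2)--(l24)--(q4) (q1)--(l14)--(q4) (q2)--(l23)--(q3);
\end{tikzpicture}
\end{center}
\caption{Graph $F$}
\label{fig:F}
\end{figure}

In $F$, two terminals are at distance $4$. Any other two points are at distance $2$, and so are any two lines. A point and a line are at distance $1$ or $3$. Given a packing coloring of a graph that contains $F$, let $C_i$ be the set of vertices of $F$ with color $i$. We will use the following facts.
\begin{itemize}
\item[(F1)] If $|C_1|\ge 6$, then $C_1$ contains only points, or $C_1$ is the set of all six lines.
\item[(F2)] The set $C_2$ contains at most one line. If it contains two or more points, they are terminals. In any case $|C_2|\le 3$.
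\item[(F3)] If $|C_3|\ge 2$, then $C_3$ consists of terminals. For $i\ge 4$ we have $|C_i|\le 1$.
\end{itemize}
For (F1), observe that one, two, three and five lines have together at least $3$, $5$, $6$ and $7$ neighbors, respectively. Hence an independent set containing between one and five lines has at most five vertices. Facts (F2) and (F3) follow from the distances listed above, since every line is adjacent to a terminal.

\begin{lemma}
\label{lem:one}
In a packing coloring of a graph containing $F$, at least three vertices of $F$ are big. If exactly three are big, then they are inner points and all terminals have the same color $\gamma\in\{2,3\}$. If moreover $\gamma=2$, then the fourth inner point has color $3$.
\end{lemma}

\begin{proof}
The graph $F$ has $13$ vertices, so we may assume that $|C_1|+|C_2|+|C_3|\ge 10$. If $C_1$ contained no line, this sum would count at most seven points and two lines. By (F1), two cases remain.

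\textbf{Case 1.} $C_1$ is the set of all lines.

Then $C_2$ and $C_3$ consist of points and $|C_2|+|C_3|\ge 4$. Only one of the two sets can contain two terminals, and the other has at most one element. So one set consists of the three terminals and the other of one inner point, as required.

\textbf{Case 2.} $|C_1|\le 5$.

Now $|C_2|+|C_3|\ge 5$. If $C_2$ contained two terminals, we would have $|C_2|\le 3$ and $|C_3|\le 1$. Hence $|C_2|\le 2$. It follows that $C_3$ is the set of terminals, $C_2$ consists of a line and an inner point, and $|C_1|=5$. An independent set with no terminal and with $a\ge 1$ inner points has at most $a+\binom{4-a}{2}\le 4$ vertices. Therefore $C_1$ consists of five lines, and the big vertices are three inner points.
\end{proof}

We can now define $H_k$ for $k\ge 2$. Let $B$ be the perfect binary tree with $2^k$ leaves. Its leaves have {\em level} $0$, their parents have level $1$, and so on up to the root at level $k$. Take three copies $B_1,B_2,B_3$ of $B$, and write $\beta_j$ for the copy in $B_j$ of a vertex $\beta$ of $B$. For each leaf $\beta$ take a new copy of $F$ and identify its terminal $t_j$ with $\beta_j$, for $j=1,2,3$. Finally, add one vertex adjacent to the three roots.

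The graph $H_k$ is connected and cubic, and has $13\cdot 2^k+3(2^k-1)+1=2^{k+4}-2$ vertices. If we assign level $k+1$ to the last vertex, then the lines and the vertices of odd level form one side of a bipartition. The graph $F$ has girth $6$, and a cycle not contained in a copy of $F$ properly contains a path between two terminals of some copy. Hence $H_k$ has girth $6$ as well.

Fix a packing coloring $c$ of $H_k$, and call a vertex {\em high} if its color is at least $6$. For a copy $X$ of $F$, let $e(X)$ be the number of its high vertices. Two copies are {\em siblings} if the corresponding leaves of $B$ have the same parent. The next lemma says that a copy accounts for two high vertices on average, provided that levels $1$ and $2$ are also counted.

\begin{lemma}
\label{lem:pair}
Let $X$ and $X'$ be siblings with terminals $t_j$ and $t'_j$, respectively. Let $s_j$ be the parent of $t_j$ and $t'_j$ in $B_j$, and let $r_j$ be the parent of $s_j$. If $\sigma$ of the vertices $s_1,s_2,s_3$ and $\tau$ of the vertices $r_1,r_2,r_3$ are high, then
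\[
e(X)+e(X')+\sigma+\tfrac23\,\tau\ \ge\ 4 .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:one} and (F3), both $e(X)$ and $e(X')$ are positive. By symmetry we may therefore assume that $e(X)=1$ and $e(X')\le 2$. Then $X$ has exactly three big vertices. They are inner points, and two of them have colors $4$ and $5$. Every inner point of $X$ is within distance $3$ of $s_j$ and within distance $4$ of $r_j$, so no $s_j$ or $r_j$ has color $4$ or $5$.

Let $\gamma$ be the color of the terminals of $X$, and let $\{\gamma,\delta\}=\{2,3\}$. The vertices $s_j$, $r_j$ and $t'_j$ are within distance $2$ of $t_j$, so none of them has color $\gamma$.

\textbf{Case 1.} $e(X')=1$.

By Lemma~\ref{lem:one}, all terminals of $X'$ have color $\delta$. Thus the colors $2,3,4,5$ are forbidden for both $s_j$ and $r_j$. These two vertices are adjacent, so one of them is high. This gives $\sigma+\tau\ge 3$, and the inequality follows.

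\textbf{Case 2.} $e(X')=2$.

Suppose that the inequality fails. Then $\sigma=0$ and $\tau\le 1$, so $c(s_j)\in\{1,\delta\}$ for each $j$. We make two observations.
\begin{itemize}
\item[(a)] {\em If $c(t'_j)=1$, then $c(s_j)=2$.} Indeed, $c(s_j)=\delta$. If $\delta$ were $3$, then Lemma~\ref{lem:one} would give an inner point of $X$ with color $3$, which is within distance $3$ of $s_j$.
\item[(b)] {\em At most one terminal of $X'$ has its color in $\{2,3\}$.} Indeed, such a terminal $t'_j$ has color $\delta$. Then $c(s_j)=1$, and the colors $1,\ldots,5$ are all forbidden for $r_j$. Since $\tau\le 1$, this happens for at most one $j$.
\end{itemize}
Let $C_1,C_2,C_3$ refer to $X'$. At most four vertices of $X'$ are big, so $|C_1|+|C_2|+|C_3|\ge 9$. By (b), (F2) and (F3), the set $C_2$ has at most one point and at most one line, and $|C_3|\le 1$. Hence $|C_1|\ge 6$. If $C_1$ were the set of lines, the sum would be at most $8$. So $C_1$ contains only points.

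It follows that no point of $X'$ is big, some line $\lambda$ has color $2$, and some line $\mu$ has color $3$. Let $t'_j$ be the terminal adjacent to $\lambda$. Its color is not $2$, and it is not $3$ because $d(t'_j,\mu)\le 3$. So $c(t'_j)=1$, and $c(s_j)=2$ by (a). This is impossible, as $d(s_j,\lambda)=2$.
\end{proof}

Next we bound how often a single high color can occur. A vertex is {\em counted} if it lies in a copy of $F$ or has level $1$ or $2$. Each counted vertex $v$ gets a {\em rank} $\varrho(v)$, a {\em class} in $\{1,2,3\}$ and a {\em weight}, as listed in Table~\ref{tab:rank}.

\begin{table}[ht]
\centering
\caption{Ranks, classes and weights of the counted vertices}
\label{tab:rank}
\medskip
\begin{tabular}{|l|c|c|c|}
\hline vertex & rank & class & weight\\
\hline inner point & $0$ & $1$ & $1$\\
\hline line adjacent to $t_j$ & $1$ & $j$ & $1$\\
\hline terminal $t_j$ & $2$ & $j$ & $1$\\
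\hline vertex of level $1$ in $B_j$ & $3$ & $j$ & $1$\\
\hline vertex of level $2$ in $B_j$ & $4$ & $j$ & $4/3$\\
\hline
\end{tabular}
\end{table}

A vertex $\beta$ of level $h$ in $B$ determines an {\em $h$-section} of $H_k$. It consists of $\beta_1,\beta_2,\beta_3$, their descendants, and the copies of $F$ attached to them. Let $v$ be a counted vertex of this section. The distances in $F$ give $d(v,\beta_j)\le h+2+\varrho(v)$ for every $j$, and $d(v,\beta_j)\le h+2-\varrho(v)$ if $j$ is the class of $v$. Join two counted vertices $u,v$ of the section through $\beta_j$, where $j$ is the class of the one with larger rank. This yields
\begin{align}
d(u,v)&\le 2h+4-|\varrho(u)-\varrho(v)|, \label{eq:any}\\
d(u,v)&\le 2h+4-\varrho(u)-\varrho(v)\quad\text{if $u$ and $v$ have the same class.} \label{eq:same}
\end{align}

\begin{lemma}
\label{lem:supply}
Let $1\le m\le k-2$ and $i\ge 2m+4$. In any $(m+2)$-section, the counted vertices of color $i$ have total weight at most $4$.
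\end{lemma}

\begin{proof}
Let $A$ be the set of these vertices. Any two of them are at distance at least $2m+5$. By~\eqref{eq:any}, an $m$-section contains at most one vertex of $A$. If $A$ has no vertex of rank $4$, then $A$ is covered by four $m$-sections, and we are done.

So let $u\in A$ have rank $4$. It suffices to show that $|A|\le 3$. The set $A$ is covered by two $(m+1)$-sections $M$ and $M'$, say with $u\in M$. By~\eqref{eq:any} with $h=m+2$, all vertices of $A$ have rank at least $1$. By~\eqref{eq:any} with $h=m+1$, all vertices of $A\cap M$ have rank at least $3$.

Suppose that two vertices $v,w\in A$ have the same class. Their ranks sum to at least $2$, so by~\eqref{eq:same} they do not lie in a common $(m+1)$-section. Hence one of them is in $M$, and their ranks sum to at least $4$. Now~\eqref{eq:same} with $h=m+2$ gives $d(v,w)\le 2m+4$, a contradiction. Thus $A$ has at most one vertex of each class.
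\end{proof}

Comparing the last two lemmas gives the first main result.

\begin{theorem}
\label{th:bip}
For every $k\ge 2$, the graph $H_k$ is a connected bipartite cubic graph of girth $6$ and order $2^{k+4}-2$, and $\pch(H_k)\ge 2k+2$.
\end{theorem}

\begin{proof}
Only the bound remains to be proved. Sum the inequality of Lemma~\ref{lem:pair} over the $2^{k-1}$ pairs of siblings. A vertex of level $2$ occurs for two pairs, and every other counted vertex for one. So the high counted vertices have total weight at least $2^{k+1}$.

For $1\le m\le k-2$, the counted vertices are covered by the $2^{k-m-2}$ different $(m+2)$-sections. By Lemma~\ref{lem:supply}, each of the colors $2m+4$ and $2m+5$ has total weight at most $2^{k-m}$. Hence the colors $6,\ldots,2k+1$ together have weight at most
\[
\sum_{m=1}^{k-2}2\cdot 2^{k-m}=2^{k+1}-8,
\]
and a color larger than $2k+1$ must be used.
\end{proof}

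We turn to the upper bound. Let $T$ be the infinite cubic tree. A mapping $c:V(T)\to\{1,\ldots,7\}$ is {\em standard} if it has the following properties.
\begin{itemize}
\item[(S1)] The vertices of color $1$ form one side of the bipartition of $T$. Each of them has one neighbor of color $2$, one of color $3$, and one big neighbor.
\item[(S2)] If $y$ has color $2$ or $3$, then among the three big vertices at distance $2$ from $y$, one has color $4$, one has color $5$, and one has color $6$ or $7$.
\item[(S3)] Two vertices at distance $6$ with colors in $\{6,7\}$ have different colors.
\end{itemize}
These are, in essence, the colorings found by Sloper~\cite{sloper}, and similar conditions are used in~\cite{bgt}. We include a proof of their existence in the form we need.

\begin{lemma}
\label{lem:standard}
Standard colorings of $T$ exist, and they are packing colorings. If $c$ is standard, $c(z)=6$, and $v\ne z$ has color $i$, then $d(z,v)\ge a_i$, where
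\[
(a_1,\ldots,a_7)=(1,2,2,4,4,8,6).
\]
\end{lemma}

\begin{proof}
Working outwards from a root, we choose the vertices of colors $1,2,3$ and the big vertices so that (S1) holds. The closed neighborhoods of the big vertices are disjoint and cover all vertices of color $1$. Contracting them gives a tree in which each vertex of color $2$ or $3$ has three big neighbors. Working outwards in this tree, we label the big vertices by $4$, $5$ and $*$ so that each of these triples gets three different labels.

Two big vertices are at an even distance that is at least $4$. If it equals $4$, then the middle vertex has color $2$ or $3$, so their labels differ. In particular, the balls of radius $2$ around the $*$-vertices are disjoint. Suppose that two $*$-vertices are at distance $6$, and let $w$ be the middle vertex of the path between them. Then $w$ has color $1$ and lies in none of the balls. Its neighbors on the path are its neighbors of colors $2$ and $3$, so $w$ determines the pair. Hence the graph joining the $*$-vertices at distance $6$ is a minor of $T$, and so is a forest. Coloring it properly with $6$ and $7$ completes a standard coloring.

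In any standard coloring, vertices with colors other than $1$ are at even distances. By (S1), two vertices of color $2$, two of color $3$, or two big vertices are at distance at least $4$. By (S2), two vertices of color $4$, two of color $5$, or two with colors in $\{6,7\}$ are at distance at least $6$. By (S3), two vertices of color $6$, or two of color $7$, are at distance at least $8$. The remaining assertions follow.
\end{proof}

A coloring of a subcubic forest is {\em standard} if each component can be embedded in $T$ so that its coloring is the restriction of a standard coloring of $T$. The packing property and the bounds of Lemma~\ref{lem:standard} carry over to such forests. The next lemma lets us prescribe colors at the end of a new path.

\begin{lemma}
\label{lem:steer}
Let $c$ be a standard coloring of a subcubic forest, and let $v_0$ be a vertex of degree at most $2$. Attach a path $v_0v_1\ldots v_\ell$ in which $v_1,\ldots,v_\ell$ are new vertices. Then $c$ extends to a standard coloring of the larger forest. If $\ell\ge 8$, and $\ell$ is odd precisely when $c(v_0)=1$, then the extension can be chosen with $c(v_{\ell-2})=2$ and $c(v_\ell)=6$.
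\end{lemma}

\begin{proof}
View the component of $v_0$ as a subtree of $T$, with $c$ standard on all of $T$. Some component of $T-v_0$ is disjoint from this subtree, and we embed $v_1,\ldots,v_\ell$ there. This proves the first assertion.

For the second, root $T$ at $u=v_{\ell-8}$, and let $D$ be the component of $T-u$ that contains $v_{\ell-7}$. We will change $c$ only inside $D$. By the parity assumption, $v_{\ell-7}$ has color $1$, so it has a child $y$ of color $2$ or $3$. By (S2), $y$ has a grandchild $b$ of color $4$ or $5$, which is at depth $4$. Let $w$ be a child of $b$. The children $y_2$ and $y_3$ of $w$ have colors $2$ and $3$, respectively. By (S2), they have grandchildren $z_2$ and $z_3$, respectively, with colors in $\{6,7\}$. These are at depth $8$ and at distance $6$ from each other, so by (S3) one of them has color $6$.

If it is $z_3$, exchange the colors $2$ and $3$ in the component of $T-b$ that contains $w$. As $b$ is big, this preserves (S1), and it does not affect (S2) or (S3). In either case, $D$ now contains a vertex $z$ of depth $8$ and color $6$ whose grandparent has color $2$. There is an automorphism $\varphi$ of $T$ that fixes all vertices outside $D$ and maps $v_\ell$ to $z$. The standard coloring $c\circ\varphi$ is as required.
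\end{proof}

A {\em thread} of a graph is a path of length $17$ whose internal vertices have degree $2$ in that graph. A graph is {\em path-degenerate} if each of its nonempty subgraphs has a vertex of degree at most $1$ or a thread. Induction along such paths is a well-known tool for homomorphisms of graphs of large girth~\cite{nrs,ggh}.

\begin{lemma}
\label{lem:degenerate}
If $G$ is a finite path-degenerate subcubic graph, then $\pch(G)\le 7$.
\end{lemma}

\begin{proof}
To {\em open} an edge $xy$ means to delete it and to attach at $x$ a new path of length $\varepsilon\in\{1,2\}$, whose other end we call $z$. We claim that some set $Z$ of edges, pairwise at distance at least $6$ in $G$, can be opened so that the result is a forest $W$ with a standard coloring $c$ in which every opened edge satisfies
\begin{equation}
\label{eq:joint}
c(y)=c(z)=6,\qquad\text{and}\qquad c(x)=2\ \text{ if }\ \varepsilon=2.
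\end{equation}
Note that opening edges does not increase the degree of any vertex of $G$.

We prove the claim by induction on $|V(G)|$, starting from the empty graph. If $G$ has a vertex of degree at most $1$, delete it and apply induction. Then put it back, either as a new component or by Lemma~\ref{lem:steer}. The distances between the edges of $Z$ do not change.

Otherwise $G$ has a thread $v_0v_1\ldots v_{17}$. Apply induction to $G'=G-\{v_1,\ldots,v_{16}\}$. Let $p=9$ if $c(v_0)=1$, and $p=8$ otherwise. We open the edge with ends $y=v_p$ and $x=v_{p+1}$. By Lemma~\ref{lem:steer}, we can attach the path $v_0\ldots v_p$ so that $c(y)=6$. At $v_{17}$ we attach the path $v_{17}\ldots v_{p+1}$ followed by $\varepsilon$ new vertices. Its length is $16-p+\varepsilon\ge 8$, and one choice of $\varepsilon$ gives the parity required in Lemma~\ref{lem:steer}. That lemma then yields~\eqref{eq:joint}. The edge $xy$ is at distance at least $7$ from $V(G')$, and a path between vertices of $G'$ that uses the thread has length at least $17$. So the distance condition holds, and the claim is proved.

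It remains to show that the restriction of $c$ to $V(G)$ is a packing coloring of $G$. Suppose that distinct vertices $u$ and $v$ of color $i$ are joined in $G$ by a path of length $L\le i\le 7$. Since $c$ is a packing coloring of $W$, this path uses an edge $xy$ of $Z$. It is too short to use two such edges. We may assume that it visits $u,x,y,v$ in this order, and then
\[
L=d_W(u,x)+1+d_W(y,v)=d_W(u,z)+d_W(y,v)+1-\varepsilon .
\]
By Lemma~\ref{lem:standard}, $d_W(u,z)\ge a_i$, and also $d_W(y,v)\ge a_i$ unless $i=6$. There are four cases.
\begin{itemize}
\item If $i=6$, then $L\ge a_6-1=7$.
\item If $i\in\{2,4,5,7\}$, then $L\ge 2a_i-1>i$.
\item If $i\in\{1,3\}$ and $\varepsilon=1$, then $L\ge 2a_i>i$.
\item If $i\in\{1,3\}$ and $\varepsilon=2$, then $c(x)=2$. Hence $d_W(u,x)\ge a_i$ by (S1), and $L\ge 2a_i+1>i$.
\end{itemize}
Each case contradicts $L\le i$.
\end{proof}

We arrive at the second main result.

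\begin{theorem}
\label{th:girth}
Every subcubic planar graph of girth at least $81$ has packing chromatic number at most $7$. More generally, for every $t$ there is an integer $g(t)$ such that every subcubic graph with no $K_t$-minor and with girth at least $g(t)$ has packing chromatic number at most $7$.
\end{theorem}

\begin{proof}
Let $G$ be a subcubic graph of girth $g\ge 81$ with $\pch(G)>7$. By Lemma~\ref{lem:degenerate}, $G$ has a nonempty subgraph with minimum degree at least $2$ and with no thread. No component of this subgraph is a cycle, since a cycle of length at least $81$ contains a thread. Suppressing the vertices of degree $2$ therefore gives a cubic minor $K$ of $G$, each edge of which replaces at most $16$ edges of $G$. Thus $K$ has girth at least $g/16>5$, and in particular it is simple.

By Euler's formula, a cubic planar graph has a cycle of length at most $5$, so $G$ is not planar. Further, Thomassen~\cite{thomassen} proved that for every $t$ there is an integer $g_0(t)$ such that every graph of minimum degree at least $3$ and girth at least $g_0(t)$ has a $K_t$-minor. Hence $g(t)=\max\{81,16g_0(t)\}$ has the stated property.
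\end{proof}

The number $7$ cannot be lowered for any girth, because some subcubic trees need seven colors~\cite{sloper}. The excluded minor cannot be dropped either, by the theorem of Balogh, Kostochka and Liu quoted above. We have not tried to optimize the number $81$. Short cycles can be allowed if they are spread out, at the cost of seven more colors.

\begin{corollary}
Let $G$ be a subcubic planar graph. If some set $Y$ of edges, pairwise at distance at least $21$, meets every cycle of length at most $80$, then $\pch(G)\le 14$.
\end{corollary}

\begin{proof}
Color $G-Y$ by Theorem~\ref{th:girth}, and let $d'$ denote the distance in $G-Y$. For each $xy\in Y$ and each $i\le 7$, consider the vertices of color $i$ at $d'$-distance at most $3$ from $\{x,y\}$. If there are any, recolor a nearest one with $i+7$. Two vertices with the same new color belong to different edges of $Y$, so they are at distance at least $15$ in $G$.

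Suppose that two vertices $u,v$ keep the color $i$ and that $d_G(u,v)\le i$. A shortest path between them uses exactly one edge $xy$ of $Y$, say with $d'(u,x)+d'(y,v)\le i-1\le 6$. So some vertex $w\notin\{u,v\}$ of color $i$ was recolored for this edge. By symmetry, assume that $d'(w,x)\le d'(w,y)$. The choice of $w$ gives $d'(w,x)\le d'(y,v)$, and thus $d'(u,w)\le i-1$. This contradicts the choice of the original coloring.
\end{proof}

The graphs $H_k$ are not planar, and the problem of~\cite{fkl,bf} for all subcubic planar graphs stays open. Theorem~\ref{th:bip} shows that a positive answer to the following special case, raised for $2$-connected graphs in~\cite{bgt}, would have to make use of planarity.

\begin{question}
Is there a constant that bounds the packing chromatic number of all bipartite subcubic planar graphs?
\end{question}

\end{document}
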